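\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\fbl}{\operatorname{FBL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lat}{\operatorname{lat}\delta}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Lattice homomorphisms and uniform continuity]{Lattice homomorphisms between free Banach lattices and uniform continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laustsen and Tradacete proved that every lattice homomorphism $\fbl^p[E]\to\fbl^p[F]$ is given by composition with a map $F^*\to E^*$, which satisfies certain conditions that are necessary but not sufficient. We determine exactly which maps occur, for all Banach spaces and all $1\le p<\infty$, and which of them yield dense range or an isomorphism. The criterion is uniform continuity on sequences of functionals, and it comes from a Stone--Weierstrass theorem with optimal constants. We also characterize the spaces for which it can be tested in the operator norm, and show that on the larger lattices of positively homogeneous functions the representation holds for isomorphisms, but fails for homomorphisms.
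\end{abstract}

\maketitle

\section{Introduction}
\noindent
Free Banach lattices link the linear theory of Banach spaces to the order theory of Banach lattices. They were introduced over sets by de~Pagter and Wickstead~\cite{dePW}, over Banach spaces by Avil\'es, Rodr\'{\i}guez and Tradacete~\cite{ART}, and under convexity conditions in~\cite{JLTTT}. Although they are defined by a universal property, much of their theory depends on a model as lattices of functions, which we now recall.

Throughout, scalars are real and $1\le p<\infty$. For a Banach space~$E$, let $\W[E]$ be the space of finitely supported sequences $u=(u_j)$ in~$E^*$. We regard~$u$ as the operator $x\mapsto(u_j(x))_j$ from~$E$ to~$\ell_p$, so that~$\|u\|$ is the weak $p$-summing norm, and we set $\B[E]=\{u\in\W[E]:\|u\|\le1\}$. Let $H[E]$ be the vector lattice of positively homogeneous functions $E^*\to\R$. For $f\in H[E]$, write
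\[ f(u)=(f(u_j))_j\qquad\text{and}\qquad \|f\|=\sup_{u\in\B[E]}\|f(u)\|_{\ell_p}. \]
The functions of finite norm form a Banach lattice~$H^p[E]$. The evaluations $\delta_x(x^*)=x^*(x)$ generate a sublattice $\lat[E]$, whose closure is the free $p$-convex Banach lattice $\fbl^p[E]$.

Laustsen and Tradacete~\cite{LT} studied the chain of closed sublattices
\begin{equation}\label{chain}
\fbl^p[E]\subseteq\overline{I_{w^*}[E]}\subseteq H^p_{w^*}[E]\subseteq\overline{J^p_{w^*}[E]}\subseteq M^p_{w^*,0}[E]\subseteq H^p[E].
\end{equation}
Here $H_{w^*}[E]$ consists of the $f\in H[E]$ that are weak*-continuous on~$B_{E^*}$, $I_{w^*}[E]$ is its ideal generated by the evaluations, and $H^p_{w^*}[E]=H^p[E]\cap H_{w^*}[E]$. The last of these generates the ideal $J^p_{w^*}[E]$ of~$H^p[E]$, while $M^p_{w^*,0}[E]$ is the ideal of those $f\in H^p[E]$ whose restriction to~$B_{E^*}$ is weak*-continuous at~$0$.

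Their main result on homomorphisms \cite[Theorem~6.4]{LT} (see also \cite[Section~10]{OTTT}) says that every lattice homomorphism $T\colon\fbl^p[E]\to\fbl^p[F]$ is the composition operator $C_\Phi f=f\circ\Phi$ for a unique map $\Phi=\Phi_T\colon F^*\to E^*$. This map is positively homogeneous and, with $\Phi(u)=(\Phi(u_j))_j$, it satisfies
\begin{equation}\label{nec}
\|\Phi\|_p:=\sup_{u\in\B[F]}\|\Phi(u)\|<\infty,\qquad \Phi|_{B_{F^*}}\ \text{is weak*-to-weak* continuous}.
\end{equation}
The following is known about the converse, and about recovering properties of~$T$ from~$\Phi_T$.
\begin{itemize}
\item The conditions~\eqref{nec} are not sufficient for $E=F=\ell_1$ and $p=1$ \cite[Remark~10.6]{OTTT}, nor when $E\ne\{0\}$ and~$F$ has an infinite-dimensional separable quotient \cite[Theorem~4.3 and Example~6.2]{LT}.
\item Ianina and Oikhberg~\cite{IO} showed that the first inclusion in~\eqref{chain} is proper for every infinite-dimensional space, which removes the hypothesis about quotients. They also determined which support functions belong to~$\fbl^p[E]$.
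\item For linear~$\Phi_T$, dense range, surjectivity and being an embedding are characterized in \cite[Section~3]{OTTT}, and order continuity in~\cite{PMT}. In general, $\Phi_T$ is injective whenever~$T$ has dense range \cite[Lemma~6.13]{LT}.
\end{itemize}
The obstacle to a converse is that $\fbl^p[F]$ is defined as a closure. To our knowledge, no intrinsic description of its elements has been available in infinite dimensions.

Our aim is to give such a description and thereby turn the representation theorem into an equivalence. We call the maps $u\mapsto f(u)$ on~$\B[E]$ and $u\mapsto\Phi(u)$ on~$\B[F]$ the \emph{amplifications} of~$f$ and~$\Phi$. The word \emph{strong} refers to the topology and uniformity on $\W[E]$ given by the seminorms $u\mapsto\|ux\|_{\ell_p}$ for $x\in E$; the space~$\ell_p$ always carries its norm. Our main result (Theorem~\ref{main}) holds for arbitrary~$E$ and~$F$:
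\begin{quote}
\emph{A positively homogeneous map $F^*\to E^*$ is induced by a lattice homomorphism $\fbl^p[E]\to\fbl^p[F]$ if and only if its amplification is strongly uniformly continuous. The homomorphism has dense range if and only if the amplification is a uniform embedding.}
\end{quote}
This is in the spirit of Takesaki's description~\cite{Tak} of a separable $C^*$-algebra by continuous fields on its representations. We derive it from an optimal estimate of the distance to a closed sublattice of~$H^p[E]$, which is an exact formula for $p=1$ (Theorem~\ref{SW}).

In Section~\ref{S:norm} we identify the spaces~$F$ for which uniform continuity can be tested in the operator norm. For reflexive~$F$, and only then, no weak* continuity has to be assumed. Section~\ref{S:inf} shows that, for every infinite-dimensional~$E$, a homomorphism of~$\fbl^p[E]$ may fail to be surjective even though it extends to an automorphism of all the other lattices in~\eqref{chain}. Finally, Section~\ref{S:large} determines how much of the representation theorem survives on those lattices.

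\section{Closed sublattices of $H^p[E]$}
\noindent
We first fix some notation. For a non-empty bounded set $K\subseteq E$, let $h_K=\sup_{x\in K}|\delta_x|$. A \emph{$p$-nuclear seminorm} is a function $\rho=(\sum_n|\delta_{x_n}|^p)^{1/p}$, where $\sum_n\|x_n\|^p<\infty$; clearly $\|\rho\|^p\le\sum_n\|x_n\|^p$. For a Radon probability measure~$\mu$ on $(B_{E^{**}},w^*)$, set $f_\mu(x^*)=(\int|z(x^*)|^p\,d\mu(z))^{1/p}$.

A \emph{random vector} will mean an $E^*$-valued function~$\xi$ on a finite probability space. If the points have masses~$\lambda_j$, we associate with~$\xi$ the sequence $u=(\lambda_j^{1/p}\xi(j))_j$ and write $\|\xi\|_{\mathrm{weak}}=\|u\|$. This correspondence commutes with positively homogeneous maps, and $\|f(u)\|_{\ell_p}^p=\mathbb E|f(\xi)|^p$.

The following facts are known.

\begin{lem}\label{facts} Let $E$ be a Banach space. Then:
\begin{enumerate}[label={\normalfont(\roman*)}]
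\item\label{calc} If $g_1,\ldots,g_n$ lie in a closed sublattice of~$H^p[E]$, then so does $\kappa(g_1,\ldots,g_n)$ for every continuous, positively homogeneous $\kappa\colon\R^n\to\R$.
\item\label{dom} Each $f_\mu$ is a seminorm with $\|f_\mu\|\le1$, and each $f\in H^p[E]$ satisfies $|f|\le\|f\|f_\mu$ for some~$\mu$.
\item\label{maj} If $g\in\lat[E]$ and $\|g\|<c$, then $|g|^p\le\sum_{i=1}^n|\delta_{x_i}|^p$ for some $x_1,\ldots,x_n\in E$ with $\sum_{i=1}^n\|x_i\|^p<c^p$.
\item\label{dense} $\lat[E]$ is dense in $H_{w^*}[E]$ for the norm $\|f\|_\infty=\sup_{B_{E^*}}|f|$.
\end{enumerate}
\end{lem}

\begin{proof}
For~\ref{calc}, approximate~$\kappa$ uniformly on the sphere by lattice-linear expressions in the coordinates. Clause~\ref{dom} is \cite[Propositions~7.6 and~7.7]{JLTTT}. Clause~\ref{maj} is \cite[Lemma~4.2]{PMT}; compare \cite[Propositions~2.4 and~2.6]{Oik}. Clause~\ref{dense} is \cite[Proposition~2.2]{OTTT}.
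\end{proof}

For $\emptyset\ne S\subseteq H^p[E]$ and $f\in H^p[E]$, define
\[ \omega_S(f)=\inf_{A,\eta}\ \sup\Bigl\{\|f(u)-f(v)\|_{\ell_p}: u,v\in\B[E],\ \max_{g\in A}\|g(u)-g(v)\|_{\ell_p}\le\eta\Bigr\}, \]
where $A$ runs over the non-empty finite subsets of~$S$ and $\eta>0$. When $S=\{\delta_x:x\in E\}$, we write~$\omega(f)$. Thus $\omega(f)=0$ means that the amplification of~$f$ is strongly uniformly continuous.

As in de~Branges' proof~\cite{dB} of the classical Stone--Weierstrass Theorem, we shall start from an annihilating measure. We then match its positive part with its negative part.

\begin{thm}\label{SW}
Let $E$ be a Banach space, and let~$Y$ be the closed sublattice of~$H^p[E]$ generated by a non-empty set~$S$. Then
\begin{equation}\label{dist}
2^{1/p}\dist(f,Y)\le\omega_S(f)\le2\dist(f,Y)\qquad(f\in H^p[E]).
\end{equation}
\end{thm}

\begin{proof}
The function $\omega_S$ is a seminorm which vanishes on~$S$ and satisfies $\omega_S(|f|)\le\omega_S(f)\le2\|f\|$. Its kernel is therefore a closed sublattice containing~$Y$, and the second inequality follows.

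For the first, suppose that $0<d<\dist(f,Y)$, and fix $g_1,\ldots,g_n\in S$ and $\eta>0$. Set $G=(g_1,\ldots,g_n)\colon E^*\to\ell_\infty^n$ and $r=\bigvee_i|g_i|$, and take $\theta>0$ with $2\theta\|r\|\le\eta$. Choose a finite continuous partition of unity $(\kappa_i)$ on the unit sphere of~$\ell_\infty^n$ whose supports have diameter at most~$\theta$, and extend each~$\kappa_i$ by positive homogeneity. The functions $k_i=\kappa_i\circ G$ belong to~$Y_+$, and $\sum_ik_i=r$.

Let $D$ be the convex, symmetric set of finitely supported signed measures~$\nu$ on~$E^*$ such that
\begin{equation}\label{D}
|\nu|(E^*)\le1\qquad\text{and}\qquad\sup_{x\in B_E}\int|\delta_x|^p\,d|\nu|\le1.
\end{equation}
Then $\sup_{\nu\in D}\int h\,d\nu=\|h\|$ for every $h\in H^p[E]$. Indeed, H\"older's inequality gives~$\le$. Conversely, if $u\in\B[E]$ and $s=\|h(u)\|_{\ell_p}>0$, let $\lambda_j=|h(u_j)|^p/s^p$, and place the mass $\lambda_j\operatorname{sign}h(u_j)$ at $\lambda_j^{-1/p}u_j$ whenever $\lambda_j>0$. This defines $\nu\in D$ with $\int h\,d\nu=s$.

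Let $Z$ be the span of~$f$ and the~$k_i$. By the Bipolar Theorem, the image of~$D$ in~$Z^*$ is a dense convex subset of the unit ball. Since~$Z$ is finite-dimensional, this image contains the open unit ball. Hence the Hahn--Banach Theorem provides $\nu\in D$ such that
\[ \int f\,d\nu=d\qquad\text{and}\qquad m_i:=\int k_i\,d\nu^+=\int k_i\,d\nu^-\quad\text{for every } i. \]
For $a,b\in E^*$, define
\[ \pi(a,b)=\sum_{i:\,m_i>0}\frac{k_i(a)\nu^+(\{a\})\,k_i(b)\nu^-(\{b\})}{m_i}. \]
Then $\sum_b\pi(a,b)=r(a)\nu^+(\{a\})$ and $\sum_a\pi(a,b)=r(b)\nu^-(\{b\})$. If $\pi(a,b)>0$, then $r(a),r(b)>0$, and the vectors $G(a)/r(a)$ and $G(b)/r(b)$ lie in the support of the same~$\kappa_i$.

Make a finite list of quadruples $(\alpha_l,a_l,\beta_l,b_l)$ consisting of:
\begin{itemize}
\item $\bigl(\pi(a,b)/r(a),\,a,\,\pi(a,b)/r(b),\,b\bigr)$ for each pair with $\pi(a,b)>0$;
\item $(\nu^+(\{a\}),a,0,0)$ for each atom~$a$ of~$\nu^+$ with $r(a)=0$;
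\item $(0,0,\nu^-(\{b\}),b)$ for each atom~$b$ of~$\nu^-$ with $r(b)=0$.
\end{itemize}
Then $\nu^+$ is the sum of the masses~$\alpha_l$ at the points~$a_l$, and~$\nu^-$ is the sum of the masses~$\beta_l$ at the points~$b_l$. Put
\[ c_l=\alpha_l+\beta_l,\qquad u_l=c_l^{\frac1p-1}\alpha_la_l,\qquad v_l=c_l^{\frac1p-1}\beta_lb_l. \]
By construction, $\sum_lc_l\le1$ and $\|G(u_l)-G(v_l)\|\le\theta r(u_l)$ for every~$l$. Moreover, $|u_l(x)|^p\le\alpha_l|a_l(x)|^p$ and $|v_l(x)|^p\le\beta_l|b_l(x)|^p$. Hence, by~\eqref{D}, the concatenations $U=(u,v)$ and $V=(v,u)$ belong to~$\B[E]$. They satisfy
\[ \|g_i(U)-g_i(V)\|_{\ell_p}\le2^{1/p}\theta\|r\|\le\eta\qquad(1\le i\le n), \]
whereas H\"older's inequality gives
\[ d=\sum_lc_l^{1-\frac1p}\bigl(f(u_l)-f(v_l)\bigr)\le\|f(u)-f(v)\|_{\ell_p}=2^{-1/p}\|f(U)-f(V)\|_{\ell_p}. \]
Thus $\omega_S(f)\ge2^{1/p}d$.
\end{proof}

\begin{example}
Both constants in~\eqref{dist} are optimal for every~$p$, already when $Y=\fbl^p[E]$. For $E=c_0$, let $f(x^*)=|\sum_nx^*(e_n)|$. Then $\|f\|=1=f(e_n^*)$, while $g(e_n^*)\to0$ for every $g\in Y$, so $\dist(f,Y)=1$. Since $|s-t|^p\le s^p+t^p$ for $s,t\ge0$, we have $\omega(f)\le2^{1/p}$.

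For $E=\ell_2^2$, let $f=|\delta_{e_1}|\operatorname{sign}\delta_{e_2}$. Then $\dist(f,Y)\le\|f\|\le1$, and testing on the functionals $(\cos t,\pm\sin t)$ as $t\downarrow0$ shows that $\omega(f)\ge2$.
\end{example}

\begin{cor}\label{member}
For $f\in H[E]$, the following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $f\in\fbl^p[E]$.
\item The amplification of~$f$ is strongly uniformly continuous.
\item $f$ is weak*-uniformly continuous on $\{\rho\le1\}$ for some $p$-nuclear seminorm~$\rho$.
\end{enumerate}
In this case $|f|$ is dominated by a $p$-nuclear seminorm.
\end{cor}

\begin{proof}
(a)$\Rightarrow$(c). Write $f=\sum_{k\ge1}g_k$, where $g_k\in\lat[E]$ and $\|g_k\|<c4^{-k}$ for some~$c$. Apply Lemma~\ref{facts}\ref{maj} to each~$2^kg_k$, and list all the resulting vectors. This gives a $p$-nuclear seminorm~$\rho$ with $|g_k|\le2^{-k}\rho$. Hence $|f|\le\rho$ and the series converges uniformly on $\{\rho\le1\}$. Each~$g_k$ is weak*-uniformly continuous on~$E^*$, so~(c) follows.

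(c)$\Rightarrow$(b). Given $\eps>0$, take a finite set $A\subseteq E$ such that $|f(a)-f(b)|\le\eps$ whenever $\rho(a)$, $\rho(b)$ and $h_A(a-b)$ are at most~$1$. By subdividing segments and rescaling, we obtain
\[ |f(a)-f(b)|\le\eps\bigl(\rho(a)+\rho(b)+h_A(a-b)\bigr)\qquad(a,b\in E^*). \]
Thus $\|f(u)-f(v)\|_{\ell_p}\le2\eps\|\rho\|+\eps\sum_{x\in A}\|ux-vx\|_{\ell_p}$ for $u,v\in\B[E]$.

(b)$\Rightarrow$(a). Continuity at~$0$ and positive homogeneity imply that $\|f\|<\infty$, so Theorem~\ref{SW} applies.
\end{proof}

Omitting the word ``uniformly'' leads to the next lattice in~\eqref{chain}.

\begin{prop}\label{cont}
A function $f\in H[E]$ belongs to $\overline{I_{w^*}[E]}$ if and only if its amplification is strongly continuous.
\end{prop}

\begin{proof}
Let $f\in I_{w^*}[E]$, say $|f|\le h_A$ with~$A$ finite, and let $u^\alpha\to u$ strongly in~$\B[E]$. Then $f(u_j^\alpha)\to f(u_j)$ for each~$j$ in the finite support of~$u$. The remaining coordinates of~$f(u^\alpha)$ have norm at most $\sum_{x\in A}\|u^\alpha x-ux\|_{\ell_p}$. Hence the amplification is strongly continuous, and this property passes to norm limits.

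Conversely, strong continuity implies that $f\in H^p_{w^*}[E]$. Given $\eps>0$, take a finite set $A\subseteq E$ such that $\|f(u)\|_{\ell_p}\le\eps$ whenever $u\in\B[E]$ and $\max_{x\in A}\|ux\|_{\ell_p}\le1$. Choose $n>\|f\|$, and set $g=(f\wedge nh_A)\vee(-nh_A)\in I_{w^*}[E]$. For $u\in\B[E]$, form~$u'$ by retaining only the terms with $|f(u_j)|>nh_A(u_j)$. Then $\|u'x\|_{\ell_p}\le\|f\|/n\le1$ for $x\in A$, so $\|(f-g)(u)\|_{\ell_p}\le\|f(u')\|_{\ell_p}\le\eps$.
\end{proof}

\section{Characterizations of the maps induced by lattice homomorphisms}
\noindent
To pass from functions to maps, we combine the arguments of \cite[Lemmas~6.1 and~6.7]{LT} with the Closed Graph Theorem.

\begin{lem}\label{gen}
Let $\Phi\colon F^*\to E^*$ be positively homogeneous, and let~$X$ stand for $\fbl^p$, $\overline{I_{w^*}}$, $H^p_{w^*}$ or~$H^p$. Then $C_\Phi(X[E])\subseteq X[F]$ if and only if $\delta_x\circ\Phi\in X[F]$ for every $x\in E$. In this case $\|\Phi\|_p<\infty$.
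\end{lem}

\begin{proof}
Necessity is clear. Conversely, the linear map $x\mapsto\delta_x\circ\Phi$ has closed graph, and its norm is~$\|\Phi\|_p$. Hence $\|\Phi\|_p<\infty$, so $C_\Phi\colon H^p[E]\to H^p[F]$ is a bounded lattice homomorphism. This settles the cases~$H^p$ and~$\fbl^p$. In the other two, $\Phi$ satisfies~\eqref{nec}, so~$C_\Phi$ maps $H^p_{w^*}[E]$ into $H^p_{w^*}[F]$. If $X=\overline{I_{w^*}}$, the preimage of~$X[F]$ in $H^p_{w^*}[E]$ is a closed ideal containing every~$\delta_x$, and hence it contains~$X[E]$.
\end{proof}

\begin{thm}\label{main}
Let $E$ and $F$ be Banach spaces, and let $\Phi\colon F^*\to E^*$ be positively homogeneous. The following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $\Phi=\Phi_T$ for a lattice homomorphism $T\colon\fbl^p[E]\to\fbl^p[F]$.
\item The amplification of~$\Phi$ is strongly uniformly continuous. That is, for every $x\in E$ and $\eps>0$, there are a finite set $A\subseteq F$ and $\eta>0$ such that, for $u,v\in\B[F]$,
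\[ \max_{y\in A}\|uy-vy\|_{\ell_p}\le\eta\quad\Longrightarrow\quad\|\Phi(u)x-\Phi(v)x\|_{\ell_p}\le\eps. \]
\item For every $x\in E$, there is a $p$-nuclear seminorm~$\rho$ on~$F^*$ such that $\delta_x\circ\Phi$ is weak*-uniformly continuous on $\{\rho\le1\}$.
\end{enumerate}
When these conditions hold:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $T$ has dense range if and only if the amplification of~$\Phi$ is injective and its inverse is strongly uniformly continuous on its image.
\item $T$ is an isomorphism if and only if~$\Phi$ is bijective and the amplification of~$\Phi^{-1}$ is strongly uniformly continuous.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{gen}, (a) says that $\delta_x\circ\Phi\in\fbl^p[F]$ for every $x\in E$. Since $(\delta_x\circ\Phi)(u)=\Phi(u)x$, Corollary~\ref{member} shows that this is equivalent to both~(b) and~(c).

(i). The closure of the range of~$T$ is the closed sublattice generated by $S=\{\delta_x\circ\Phi:x\in E\}$. By Theorem~\ref{SW}, it equals $\fbl^p[F]$ if and only if $\omega_S(\delta_y)=0$ for every $y\in F$, which is the stated condition.

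(ii). If~$T$ is invertible, evaluating $T^{-1}T$ and $TT^{-1}$ on the generators shows that~$\Phi_{T^{-1}}$ is the inverse of~$\Phi$, and it satisfies~(b). Conversely, if~$\Phi^{-1}$ exists and satisfies~(b), then~$C_{\Phi^{-1}}$ restricts to an inverse of~$T$.
\end{proof}

\section{Strong vs.\ norm uniform continuity}\label{S:norm}
\noindent
We call an amplification \emph{norm uniformly continuous} if it is uniformly continuous when its domain carries the operator norm; the uniformity on the target is unchanged. This condition is weaker than strong uniform continuity. We shall determine when it suffices, beginning with a variant of the separation argument behind Pietsch's Domination Theorem \cite[Theorem~2.12]{DJT}.

\begin{lem}\label{pietsch}
Suppose that $f\in H[F]$ has a norm uniformly continuous amplification. Then $f\in H^p[F]$, and for every $\eps>0$ there are $C\ge\eps$ and a seminorm $q=f_{\mu_1}+f_{\mu_2}$ such that
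\begin{equation}\label{P1}
|f(a+b)-f(a)|\le\eps q(a)+Cq(b)\qquad(a,b\in F^*).
\end{equation}
If also $f\in H_{w^*}[F]$, then~$q$ can be replaced with~$h_K$, where $K=\{y\in F:|\delta_y|\le q\}$.
\end{lem}

\begin{proof}
Continuity at~$0$ gives $\|f\|<\infty$. Choose $\eta\in(0,1)$ such that $\|f(u)-f(v)\|_{\ell_p}\le\eps/2$ for $u,v\in\B[F]$ with $\|u-v\|\le\eta$, and set $C=\eps+(1+2/\eta)\|f\|$. Considering the cases $\|w\|\le\eta\|u\|$ and $\|w\|>\eta\|u\|$ separately, we find that
\[ \|f(u+w)-f(u)\|_{\ell_p}\le\max\{\eps\|u\|,C\|w\|\}\qquad(u,w\in\W[F]). \]
Hence each of the continuous functions
\[ (z_1,z_2)\mapsto\sum_j\bigl(\eps^p|z_1(u_j)|^p+C^p|z_2(w_j)|^p-|f(u_j+w_j)-f(u_j)|^p\bigr) \]
on $(B_{F^{**}},w^*)^2$ has a non-negative maximum. These functions form a convex cone. Separating it from the open cone of strictly negative functions, we obtain a probability measure for which they all have non-negative integral. Its marginals $\mu_1,\mu_2$ satisfy~\eqref{P1}.

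For the last part we use an idea from \cite[Lemmas~4.4 and~4.5]{IO}, which in turn draw on~\cite{PMT}. The bounded weak* topology is locally convex with dual~$F$ \cite[Section~2.7]{Meg}, and~$f$ is continuous for it. By the Bipolar Theorem, the closure of $\{q\le t\}$ in this topology is $\{h_K\le t\}$ for each $t>0$. We may therefore replace~$q$ with~$h_K$ in~\eqref{P1}, first in the variable~$a$ and then in~$b$.
\end{proof}

A bounded set $K\subseteq F$ is \emph{$p$-limited} if $h_K\in H^p[F]$, and \emph{relatively $p$-compact} if~$h_K$ is dominated by a $p$-nuclear seminorm. These are equivalent forms of the usual definitions (see~\cite{DP,IO}). Condition~(a) below is the Gelfand--Phillips property of order~$p$ of Delgado and Pi\~neiro~\cite{DP}, restricted to compact sets.

\begin{thm}\label{normthm}
For a Banach space~$F$, the following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
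\item Every compact, $p$-limited subset of~$F$ is relatively $p$-compact.
\item $\fbl^p[F]$ consists of the functions in $H_{w^*}[F]$ whose amplification is norm uniformly continuous.
\item For every Banach space~$E$, the maps induced by lattice homomorphisms $\fbl^p[E]\to\fbl^p[F]$ are exactly the positively homogeneous maps which satisfy~\eqref{nec} and have a norm uniformly continuous amplification.
\end{enumerate}
\end{thm}

\begin{proof}
Applying~(b) to the functions $\delta_x\circ\Phi$ and using Lemma~\ref{gen} gives~(c), while the case $E=\R$ of~(c) gives~(b).

(b)$\Rightarrow$(a). If~$K$ is compact and $p$-limited, then $h_K\in H_{w^*}[F]$ and $\|h_K(u)-h_K(v)\|_{\ell_p}\le\|h_K\|\,\|u-v\|$. Hence $h_K\in\fbl^p[F]$, and the last clause of Corollary~\ref{member} applies.

(a)$\Rightarrow$(b). One inclusion follows from Corollary~\ref{member}. For the other, let $f\in H_{w^*}[F]$ have a norm uniformly continuous amplification, fix $\eps>0$, and take~$C$ and~$K$ from Lemma~\ref{pietsch}. Thus~$K$ is closed, bounded and absolutely convex, $\|h_K\|\le2$, and
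\begin{equation}\label{P2}
\Delta(a,b):=|f(a+b)-f(a)|\le\eps h_K(a)+Ch_K(b).
\end{equation}

Set $K_t=K\cap tB_F$. We first show that $\|h_{K_t}\|\to0$ as $t\downarrow0$. If not, there are finite sets $A_n\subseteq K_{1/n}$ with $\inf_n\|h_{A_n}\|>0$. The set $\{0\}\cup\bigcup_nA_n$ is compact and $p$-limited, so one $p$-nuclear seminorm $\rho=(\sum_i|\delta_{y_i}|^p)^{1/p}$ dominates every~$h_{A_n}$. Choose $1\le\lambda_i\to\infty$ with $\sum_i\|\lambda_iy_i\|^p<\infty$, and let~$\sigma$ be the $p$-nuclear seminorm given by~$(\lambda_iy_i)$. The set $\{\sigma\le1\}$ is totally bounded for~$\rho$. The functions~$h_{A_n}$ are $1$-Lipschitz for~$\rho$ and tend to~$0$ pointwise, so they tend to~$0$ uniformly on this set. Hence $h_{A_n}\le\eps_n\sigma$ with $\eps_n\to0$, a contradiction.

Fix $t>0$ with $C\|h_{K_t}\|\le\eps$, and put $s=\eps h_K+Ch_{K_t}$, so that $\|s\|\le3\eps$. For each $a\in F^*$ there is $a'\in F^*$ such that
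\begin{equation}\label{split}
h_K(a-a')+t\|a'\|\le h_{K_t}(a).
\end{equation}
Indeed, $K_t$ is the unit ball of $\operatorname{span}K$ for the maximum of the gauge of~$K$ and $\|\cdot\|/t$. By the Hahn--Banach Theorem, the restriction of~$a$ to this span splits into two functionals whose respective dual norms add up to~$h_{K_t}(a)$. Take~$a'$ to be a norm-preserving extension of the second. Now \eqref{P2} and~\eqref{split} give $|f(a)-f(a')|\le s(a)$ and $|f(a+b)-f(a'+b')|\le s(a)+s(b)$, so
\begin{equation}\label{P3}
\Delta(a,b)\le\Delta(a',b')+2s(a)+s(b).
\end{equation}

We claim that some finite set $A\subseteq F$ satisfies
\begin{equation}\label{P4}
\Delta(a,b)\le4s(a)+4s(b)+h_A(b)\qquad(a,b\in F^*).
\end{equation}
Otherwise, after rescaling, for every finite~$A$ we have $a_A,b_A\in F^*$ with
\[ \Delta(a_A,b_A)=1>4s(a_A)+4s(b_A)+h_A(b_A). \]
When the sets~$A$ are directed by inclusion, $b_A\to0$ weak*. The nets $(a_A')$ and $(b_A')$ are bounded by~\eqref{split}. Along a subnet, they converge weak* to some~$a_0$ and~$b_0$, while $s(a_A)\to\alpha$ and $s(b_A)\to\beta$, where $\alpha+\beta\le\frac14$. Since~$h_K$ is weak* lower semicontinuous and $\eps\le C$, \eqref{split} yields
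\[ \eps h_K(a_0)\le\liminf\eps h_K(a_A')\le\alpha,\qquad Ch_K(b_0)\le\liminf Ch_K(b_A'-b_A)\le\beta. \]
Hence $\Delta(a_0,b_0)\le\alpha+\beta$. As~$f$ is weak*-continuous on bounded sets, passing to the limit in~\eqref{P3} gives $1\le3\alpha+2\beta\le\frac34$. This contradiction proves the claim.

Applying~\eqref{P4} to the terms of~$u$ and $v-u$, where $u,v\in\B[F]$, we obtain
\[ \|f(v)-f(u)\|_{\ell_p}\le36\eps+\sum_{y\in A}\|vy-uy\|_{\ell_p}. \]
Since~$\eps$ was arbitrary, $\omega(f)=0$, and therefore $f\in\fbl^p[F]$.
\end{proof}

\begin{thm}\label{refl}
For a Banach space~$F$, the following conditions are equivalent:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $F$ is reflexive.
\item $\fbl^p[F]$ consists of the functions in $H[F]$ whose amplification is norm uniformly continuous.
\item For every Banach space~$E$, the maps induced by lattice homomorphisms $\fbl^p[E]\to\fbl^p[F]$ are exactly the positively homogeneous maps whose amplification is norm uniformly continuous.
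\end{enumerate}
\end{thm}

\begin{proof}
As before, (b) and~(c) are equivalent. Each element of~$F^{**}$ has a Lipschitz amplification, and it is weak*-continuous on~$B_{F^*}$ only if it belongs to~$F$. Hence (b)$\Rightarrow$(a).

(a)$\Rightarrow$(b). We first recall why $f_\mu\in\fbl^p[F]$ for every~$\mu$. The Radon--Nikodym property, applied to the operator $L_1(\mu)\to F$ given by the weak integral $\phi\mapsto\int\phi(z)z\,d\mu(z)$, provides a bounded Bochner measurable function~$\gamma$ with $f_\mu(y^*)=\|y^*\circ\gamma\|_{L_p(\mu)}$. If~$\gamma'$ is a simple function, then $y^*\mapsto\|y^*\circ\gamma'\|_{L_p(\mu)}$ belongs to~$\fbl^p[F]$ and lies within $\|\gamma-\gamma'\|_{L_p(\mu;F)}$ of~$f_\mu$.

Now let~$f$ have a norm uniformly continuous amplification. By~\eqref{P1},
\[ \|f(v)-f(u)\|_{\ell_p}\le2\eps+C\|q(v-u)\|_{\ell_p}\qquad(u,v\in\B[F]). \]
Since $q\in\fbl^p[F]$, its amplification is strongly continuous at~$0$. Thus $\omega(f)\le2\eps$ for every $\eps>0$, and Corollary~\ref{member} completes the proof.
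\end{proof}

\begin{example}
The space~$c_0$ fails the conditions of Theorem~\ref{normthm}. Take disjoint sets $I_n\subseteq\N$ with $|I_n|=n$, and let~$K$ be the compact set consisting of~$0$ and all vectors $n^{-1/2}\sum_{i\in I_n}\pm e_i$. Since $h_K(y^*)\le\|y^*\|_{\ell_2}$, Khintchine's inequality shows that~$h_K$ is dominated by a multiple of~$f_\mu$, where~$\mu$ is the uniform measure on~$\{\pm1\}^{\N}$. Hence~$K$ is $p$-limited.

By the same inequality, the random vectors $\xi_n=n^{-1/2}\sum_{i\in I_n}\pm e_i^*$, with independent signs, give a bounded, strongly null sequence in~$\W[c_0]$. As $h_K(\xi_n)=1$, Proposition~\ref{cont} shows that~$h_K$ does not even belong to $\overline{I_{w^*}[c_0]}$.
\end{example}

\section{Continuity vs.\ uniform continuity for infinite-dimensional spaces}\label{S:inf}
\noindent
We next show that uniformity cannot be dropped from clauses~(i) and~(ii) of Theorem~\ref{main} for any infinite-dimensional space. In particular, the converse of \cite[Lemma~6.13(ii)]{LT} fails for every such space.

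\begin{thm}\label{bij}
Let $E$ be an infinite-dimensional Banach space. There is a lattice homomorphism $T\colon\fbl^p[E]\to\fbl^p[E]$ such that:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item $\Phi_T$ is bijective, and the amplification of~$\Phi_T^{-1}$ is strongly continuous;
\item $C_{\Phi_T}$ is an automorphism of each of the other five lattices in~\eqref{chain};
\item the range of~$T$ is a proper closed sublattice of~$\fbl^p[E]$.
\end{enumerate}
\end{thm}

Like \cite[Theorem~4.3]{LT}, this rests on the Dvoretzky--Rogers Theorem, which we use in the following form.

\begin{lem}\label{DR}
Let $E$ be infinite-dimensional, $A\subseteq E$ finite and $R,\eta>0$. There is a random vector~$\xi$ with $\|\xi\|_{\mathrm{weak}}\le\eta$ whose values all have norm~$R$ and vanish on~$A$.
\end{lem}

\begin{proof}
The identity on the annihilator of~$A$ is not $p$-summing \cite[Theorem~2.18]{DJT}. Hence there is $w\in\W[E]$, with terms vanishing on~$A$, such that $\|w\|\le\eta$ and $\sum_j\|w_j\|^p=R^p$. For $w_j\ne0$, let~$\xi$ take the value $Rw_j/\|w_j\|$ with probability $\|w_j\|^p/R^p$.
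\end{proof}

\begin{proof}[Proof of Theorem~\ref{bij}]
Take a biorthogonal system $(x_i,x_i^*)_{i=0,1}$, and let $Px=x-x_1^*(x)x_1$ and $\zeta_0=x_0^*$. We construct random vectors~$\zeta_k$ and finite sets $A_k\subseteq P(B_E)$ recursively. By Lemma~\ref{DR}, we can choose~$\xi_k$ vanishing on $\{x_0,x_1\}\cup\bigcup_{i<k}A_i$, with $\|\xi_k\|_{\mathrm{weak}}\le2^{-k}$, such that all values of $\zeta_k=\zeta_{k-1}+\xi_k$ have norm greater than~$k$. (The sum is formed on the product probability space.) These finitely many values vanish at~$x_1$, so there is a finite set $A_k\subseteq P(B_E)$ with $h_{A_k}(\zeta_k)\ge k$. Consequently
\[ \zeta_n(x_0)=1,\quad\zeta_n(x_1)=0,\quad\|\zeta_n\|_{\mathrm{weak}}\le\|x_0^*\|+1,\quad h_{A_k}(\zeta_n)\ge k\quad(k\le n). \]

Define elements of $\fbl^p[E]$ by
\[ r=|\delta_{x_0}|\qquad\text{and}\qquad g=\sum_{k=1}^\infty2^{-k}\Bigl(r-\frac{h_{A_k}}k\Bigr)^+. \]
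Both are constant on lines parallel to~$x_1^*$. We have $0\le g\le r$ and $g(\zeta_n)\le2^{-n}$. Moreover, $g>0$ wherever $r>0$, because the sets~$A_k$ are uniformly bounded. Set
\[ \phi=\bigl((\delta_{x_1}\wedge r)\vee(-r)\bigr)\Bigl(1-\frac gr\Bigr)\qquad\text{and}\qquad\Phi(x^*)=x^*-\phi(x^*)x_1^*, \]
with $\phi=0$ where $r=0$. Then $|\phi|\le r$. Writing $|r|$ for~$r$ and $|g|\wedge|r|$ for~$g$ exhibits~$\phi$ as a continuous, positively homogeneous function of $(\delta_{x_1},r,g)$, so $\phi\in\fbl^p[E]$. By Lemma~\ref{gen}, $\Phi=\Phi_T$ for a lattice homomorphism~$T$.

The map~$\Phi$ preserves every line parallel to~$x_1^*$. On such a line it is the identity if $r=0$, and otherwise it is continuous and piecewise affine with slopes $1$, $g/r$ and~$1$. Hence~$\Phi$ is bijective, and $\Phi^{-1}(x^*)=x^*+\psi(x^*)x_1^*$ for some $\psi\in H[E]$ with $|\psi|\le r$. In particular, $\Phi^{-1}(B_{E^*})$ lies in a ball, on which~$\Phi$ is a weak* homeomorphism onto its image by compactness. Thus $\psi\in I_{w^*}[E]$, and Proposition~\ref{cont} gives~(i).

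Both~$\Phi$ and~$\Phi^{-1}$ satisfy~\eqref{nec}, so their composition operators preserve the last four lattices in~\eqref{chain} by \cite[Lemma~6.1]{LT}. They preserve $\overline{I_{w^*}[E]}$ by Lemma~\ref{gen}. This proves~(ii), and shows that~$T$ has closed range. Finally,
\[ \Phi(\zeta_n+x_1^*)-\Phi(\zeta_n)=g(\zeta_n)x_1^*. \]
The sequences~$u^n$ and~$v^n$ associated with~$\zeta_n$ and $\zeta_n+x_1^*$ are therefore uniformly bounded and satisfy $\|\Phi(v^n)-\Phi(u^n)\|\to0$, while $\|v^nx_1-u^nx_1\|_{\ell_p}=1$. By Theorem~\ref{main}(i), the range of~$T$ is not dense.
\end{proof}

\section{Lattice homomorphisms on the larger lattices}\label{S:large}
\noindent
Composition operators act along the whole chain~\eqref{chain}, so one may ask whether they account for all lattice homomorphisms on its other members. In infinite dimensions they never do.

\begin{prop}\label{exotic}
Let $E$ be infinite-dimensional. There is a lattice homomorphism $\chi\colon H^p[E]\to\R$ whose restriction to $I_{w^*}[E]$ is not a point evaluation. Hence, for $F\ne\{0\}$, each of the last five lattices in~\eqref{chain} admits a lattice homomorphism into $\fbl^p[F]$ which is not a composition operator.
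\end{prop}

\begin{proof}
Take unit vectors~$x_0$ and~$x_0^*$ with $x_0^*(x_0)=1$. For $k\ge2$, Lemma~\ref{DR} gives a random vector~$\xi_k$ vanishing at~$x_0$ and a finite set $A_k\subseteq B_E$ such that $\|\xi_k\|_{\mathrm{weak}}\le2^{-k}$ and $h_{A_k}(x_0^*+\xi_k)\ge k$. Let~$\Omega$ be the set of all values of the~$\xi_k$. The function
\[ f_0=|\delta_{x_0}|\wedge\sup_{k\ge2}\frac{h_{A_k}}k \]
belongs to $I_{w^*}[E]$ because the partial suprema converge uniformly on~$B_{E^*}$. It satisfies $f_0(x_0^*)\le\frac12$ and $f_0(x_0^*+w)=1$ for $w\in\Omega$.

For every seminorm $q\in H^p[E]$ we have $\mathbb E\,q(\xi_k)^p\to0$. Hence the sets $\{w\in\Omega:q(w)\le1\}$ are non-empty and form a filter base. Along an ultrafilter~$\mathcal U$ containing them, $q(w)\to0$ for every such~$q$. By Lemma~\ref{facts}\ref{dom}, the limit $\chi(f)=\lim_{w,\mathcal U}f(x_0^*+w)$ is finite for every $f\in H^p[E]$, and it defines a lattice homomorphism. Since $\chi(\delta_x)=x_0^*(x)$ for all~$x$, but $\chi(f_0)=1\ne f_0(x_0^*)$, it is not a point evaluation on $I_{w^*}[E]$. For the last assertion, use $f\mapsto\chi(f)|\delta_y|$ with $y\in F\setminus\{0\}$.
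\end{proof}

Isomorphisms behave better. The next lemma adapts the classical argument that distinguishes the points of a metric space from those of its Stone--\v Cech remainder (see \cite[Chapter~9]{GJ}).

\begin{lem}\label{seq}
Let $X$ be an ideal of $H_{w^*}[E]$ containing every~$\delta_x$, and let $\chi,\chi_n\colon X\to\R$ be lattice homomorphisms such that $\chi_n\to\chi$ pointwise and no~$\chi_n$ is a multiple of~$\chi$. Then~$\chi$ is evaluation at a point of~$E^*$.
\end{lem}

\begin{proof}
By Lemma~\ref{facts}\ref{dense}, it suffices to show that~$\chi$ is bounded for~$\|\cdot\|_\infty$. Suppose not, and take $g_m\in X_+$ with $\chi(g_m)=1$ and $\|g_m\|_\infty\le2^{-m}$. Set $f_1=g_1$. Given $0\le f_m\le g_m$ with $\chi(f_m)=1$, choose $n_m\ge m$ such that $\chi_{n_m}(f_m)\ge\frac12$. Since $\ker\chi\nsubseteq\ker\chi_{n_m}$, there is $b\in X_+$ with $\chi(b)=0$ and $\chi_{n_m}(b)=2\chi_{n_m}(f_m)$. Put
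\[ c_m=f_m\wedge(b-f_m)^+\qquad\text{and}\qquad f_{m+1}=g_{m+1}\wedge(f_m-b)^+. \]
Then $\chi(f_{m+1})=1$, $\chi_{n_m}(c_m)\ge\frac12$ and $c_m\wedge f_{m+1}=0$.

The functions~$c_m$ are pairwise disjoint, with $c_m\le f_1$ and $\|c_m\|_\infty\le2^{-m}$. Hence $c=\sum_mc_{2m}$ and $c'=\sum_mc_{2m-1}$ are disjoint elements of~$X_+$. Pointwise convergence gives $\chi(c),\chi(c')\ge\frac12$, which contradicts $\chi(c\wedge c')=0$.
\end{proof}

\begin{thm}\label{iso}
Let $E$ and $F$ be Banach spaces, and let~$X$ stand for any of the six constructions in~\eqref{chain}. Every lattice isomorphism $X[E]\to X[F]$ has the form~$C_\Phi$ for a positively homogeneous bijection $\Phi\colon F^*\to E^*$. In the following four cases, such a bijection gives an isomorphism if and only if both~$\Phi$ and~$\Phi^{-1}$ have the stated property:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item for $X=\fbl^p$, a strongly uniformly continuous amplification;
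\item for $X=\overline{I_{w^*}}$, a strongly continuous amplification;
\item for $X=H^p_{w^*}$, the conditions~\eqref{nec};
\item for $X=H^p$, a bounded amplification.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T\colon X[E]\to X[F]$ be a lattice isomorphism. We claim that $f\mapsto(Tf)(y^*)$ is a point evaluation for each $y^*\in F^*$. We may assume that $y^*\ne0$, and for $X=\fbl^p$ the claim is \cite[Theorem~6.4]{LT}.

Let $X=\overline{I_{w^*}}$ or $X=H^p_{w^*}$. If $\dim F\le1$, then~$X[F]$, and hence~$E$, is finite-dimensional. In finite dimensions $H_{w^*}=\fbl^p$ \cite[Theorem~3.5]{LT}, so we are in the previous case. If $\dim F\ge2$, take $y_n^*\to y^*$ in norm with $y_n^*\notin\R y^*$. As the range of~$T$ contains every~$\delta_y$, the functionals $\chi_n(f)=(Tf)(y_n^*)$ and $\chi(f)=(Tf)(y^*)$ satisfy the hypotheses of Lemma~\ref{seq}.

In the other three cases, $X[E]$ is an ideal of~$H[E]$ containing every~$\delta_x$. For $x^*\ne0$, define $e_{x^*}(tx^*)=t$ for $t\ge0$, and $e_{x^*}=0$ elsewhere. These functions belong to~$X[E]$ and are exactly its atoms, so $T^{-1}e_{y^*}=e_{x^*}$ for some~$x^*$. For $f\ge0$ we obtain
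\[ (Tf)(y^*)=\max\{t:te_{y^*}\le Tf\}=\max\{t:te_{x^*}\le f\}=f(x^*), \]
which proves the claim.

Thus $T=C_\Phi$, and likewise $T^{-1}=C_\Psi$. Evaluating on the functions~$\delta_x$ and~$\delta_y$ shows that~$\Phi$ and~$\Psi$ are positively homogeneous and mutually inverse. Clauses (i)--(iv) now follow by applying Lemma~\ref{gen} to~$\Phi$ and~$\Phi^{-1}$, together with Corollary~\ref{member} for~(i) and Proposition~\ref{cont} for~(ii).
\end{proof}

\end{document}
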